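# A short proof of the edge crossover formula for weakly asymmetric exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corwin and Quastel computed the limiting one-point law of the weakly asymmetric exclusion process at the edge of the rarefaction fan. We give a short proof of their theorem, for all times, positions and levels. It starts from the generator and assumes no exact formula for exclusion, polymers or the KPZ equation. A telescoping sum replaces the Tracy–Widom summation identity. The asymptotic analysis reduces to one identity for hyperbolic functions and dominated convergence.

## 1. Introduction

### The theorem

Let $\gamma=\varepsilon^{1/2}$, $p=(1-\gamma)/2$ and $q=(1+\gamma)/2$. In the exclusion process $\eta$ on $\mathbb Z$, particles jump to vacant neighbouring sites, to the right at rate $p$ and to the left at rate $q$. Initially the sites $y\le0$ are empty, and the sites $y\geq1$ are occupied independently with probability $1/2$.

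Fix $T>0$ and $X,s\in\mathbb R$. Put $t=T\gamma^{-3}$, and let $x=x_\varepsilon$ be integers with $x/(2^{1/3}t^{2/3})\to X$. We observe the process at time $t/\gamma$. Let $N_y$ be the number of particles at sites $\le y$. The height at $x$ is $h=2N_x-x$. Set
$$a=(T/2)^{1/3}s,\qquad b=(2/T)^{1/3}X,\qquad\text{so that}\quad \gamma^2x\to Tb .$$

**Every contour integral includes a factor $1/(2\pi i)$.** This also applies in the Fredholm series
$$\det(1+K)_\Sigma=\sum_{k\ge0}\frac1{k!}\int_{\Sigma^k}\det[K(z_i,z_j)]\,dz_1\cdots dz_k .$$

Let $\phi:\mathbb R\to\mathbb R$ be continuous, piecewise $C^1$, and equal to $-1/4$ outside a compact set, with $\phi(0)>b$. Let $L=\{\phi(y)+iy:y\in\mathbb R\}$, oriented upward. For $\lambda\in\mathbb C\setminus(-\infty,0]$ define
$$g_0(u)=e^{-Tu^3/6}\,\Gamma(u-b),\qquad S_\lambda(w)=\frac{\pi\lambda^w}{\sin\pi w},$$
$$K_\lambda(v,v')=\int_L S_\lambda(v'-u)\frac{g_0(u)}{g_0(v')}\frac{du}{v-u},\qquad D(\lambda)=\det(1-K_\lambda)_{L+1/2}.$$
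Let $\mathcal C$ run from $+\infty+i$ to $i$, along the left half of the unit circle, and then from $-i$ to $+\infty-i$.

**Theorem** (Corwin–Quastel [CQ, Theorem 3]). *For all $T>0$ and $X,s\in\mathbb R$,*
$$\lim_{\varepsilon\to0}\mathbb P\Big(\frac{h-t/2}{t^{1/3}}\ge2^{-1/3}(X^2-s)\Big)=\int_{\mathcal C}e^{-\mu}\,D(-\mu e^{-a})\,\frac{d\mu}{\mu}.$$
*The integral converges absolutely and does not depend on $\phi$.*

The right side is $F^{\rm edge}_{T,X}(s)$ of [CQ, Definition 18]. Indeed, the substitution $u=2^{1/3}\tilde\zeta$, $v=2^{1/3}\tilde\eta$ turns $L$ and $L+1/2$ into the dimpled contours used there. It turns $K_{-\mu e^{-a}}$ into $K_s^{\rm edge}$ in its cosecant form.

### Previous proofs

The proof in [CQ] follows Amir–Corwin–Quastel [ACQ], who treated step initial data (see also Sasamoto–Spohn [SS]). It takes as input the formula of Tracy and Widom [TW3], which rests on their Bethe ansatz solution and combinatorial identities [TW1]. A long steepest descent analysis follows. That analysis must control a bilateral series and a Fredholm determinant uniformly along a growing complex $\mu$-contour.

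Borodin, Corwin and Sasamoto [BCS] found a shorter route to exact formulas, using Schütz's duality [S] as suggested in [IS1]. They pass through nested contour integrals and a residue expansion indexed by partitions, and reach a Mellin–Barnes determinant. They remark that it should suit the weakly asymmetric limit, but do not take that limit [BCS, Appendix D]. Borodin and Olshanski [BO] sketch the limit for step data using Schur measures. Dimitrov [D] proves an analogous limit for Hall–Littlewood plane partitions.

Borodin, Corwin and Ferrari [BCF] computed the Laplace transform of the limit law through Macdonald processes and the O'Connell–Yor polymer. To deduce the theorem this way, one also needs convergence of both the polymer and the exclusion process to the stochastic heat equation. A nonrigorous replica derivation is in [IS2].

### What is new

The contribution is the proof. The theorem is known, and Lemma 1 and Propositions 3 and 4 are versions of formulas in [BCS], all proved below. There are four simplifications.

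1. The sum over particle positions telescopes, because of the two-body boundary condition alone (Lemma 2). This removes the Tracy–Widom summation identity.
2. The Mellin–Barnes determinant is obtained directly on the contour used for the limit. We adapt a kernel splitting from [TW2], and need neither nested contours nor sums over partitions.
3. We take the limit only at a fixed positive Laplace variable. The contour is bent as in [ACQ]. The exact identity (11) then gives a Gaussian bound along all of it, so no contour has to be cut or reattached.
4. We invert the transform after the limit. This requires no estimate that is uniform in both $\varepsilon$ and $\mu$.

We use only textbook facts. These are Cauchy's determinant, Hadamard's inequality, basic properties of Fredholm determinants [Si], the Phragmén–Lindelöf principle, and the following two statements.

* As $\tau\uparrow1$, the function $\Gamma_\tau(u)=(1-\tau)^{1-u}\prod_{n\ge0}\frac{1-\tau^{n+1}}{1-\tau^{n+u}}$ converges to $\Gamma(u)$ locally uniformly away from the poles [AAR, §10.3].
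* If the Laplace transforms of probability measures on $[0,\infty)$ converge for all $\lambda>0$, the limit is the transform of a measure $\nu$ of mass at most $1$. The distribution functions then converge to that of $\nu$ at its continuity points [F, §XIII.1].

Throughout, $\tau=p/q=e^{-2\beta}$. Thus $\gamma=\tanh\beta$ and $\beta/\gamma\to1$.

## 2. From the generator to a determinant

In this section $\tau$ is fixed and $t\geq0$ is arbitrary. For the sake of an induction, we allow any initial density $1/(1+\alpha)$, $\alpha>0$, on the positive sites. Define
$$Q_y=\eta_y\tau^{N_{y-1}},\qquad \xi(z)=\frac{1-\tau z}{1-z},\qquad f_y(z)=\frac{\xi(z)^y}{1+\alpha z}\exp\Big(\frac{tz}{1-z}-\frac{t\tau z}{1-\tau z}\Big).$$
Direct computation gives
$$\gamma\,\partial_tf_y=pf_{y-1}+qf_{y+1}-f_y,\qquad p+q\xi(z)\xi(w)-\xi(w)=\frac{\gamma(z-\tau w)}{(1-z)(1-w)}.\tag{1}$$

Let $\mathcal O$ be a positively oriented circle about $1$. Take it so small that $|\xi|\ge2$ on it and its closed disc is disjoint from $\tau$ times that disc. For $\mathbf y\in\mathbb Z^k$ set
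$$U(\mathbf y)=\tau^{\binom k2}\int_{\mathcal O^k}\prod_{i<j}\frac{z_i-z_j}{z_i-\tau z_j}\prod_i\frac{f_{y_i}(z_i)\,dz_i}{(\tau-1)z_i},\qquad W=\nabla_1\cdots\nabla_kU,$$
where $\nabla_iV(\mathbf y)=V(\mathbf y)-V(\mathbf y-e_i)$. Since $\xi(z)-1=(1-\tau)z/(1-z)$, the function $W$ is the same integral with one-variable factors $f_{y_i-1}(z_i)\,dz_i/(z_i-1)$.

Both $V=U$ and $V=W$ satisfy, in each pair of adjacent coordinates,
$$V(\dots,y,y+1,\dots)=pV(\dots,y,y,\dots)+qV(\dots,y+1,y+1,\dots).\tag{2}$$
Indeed, by (1) the difference of the two sides produces a factor $z_i-\tau z_{i+1}$. This cancels a denominator and leaves an integrand antisymmetric in $z_i,z_{i+1}$.

**Lemma 1.** *If $y_1<\dots<y_k$, then $\mathbb E[Q_{y_1}\cdots Q_{y_k}]=W(\mathbf y)$.*

*Proof.* Call the expectation $m(\mathbf y)$. A jump across the bond $(y,y+1)$ preserves $Q_y+Q_{y+1}$, the product $Q_yQ_{y+1}$, and every other $Q_{y'}$. Checking the four states of the bond shows that its generator sends $Q_y$ to $qQ_{y+1}-pQ_y$. Hence
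$$\gamma\,\partial_tm(\mathbf y)=\sum_{i:\,y_i+1\notin\mathbf y}\big[qm(\mathbf y+e_i)-pm(\mathbf y)\big]+\sum_{i:\,y_i-1\notin\mathbf y}\big[pm(\mathbf y-e_i)-qm(\mathbf y)\big].\tag{3}$$
By (1), $W$ satisfies this equation with unrestricted sums. The extra terms cancel in pairs by (2), so $W$ also satisfies (3).

Both $m$ and $W$ are $O(R^{\sum|y_i|})$ for some $R$, locally uniformly in $t$. The right side of (3) is a bounded operator in the corresponding weighted supremum norm. By Gronwall's inequality, it suffices to compare $m$ and $W$ at $t=0$.

So let $t=0$. If $y_1\le0$, then $m=0$. Also $W=0$, since the integrand has no pole at $z_1=1$. If $y_1\ge1$, we show that both functions obey the recursion
$$V^{\alpha}(y_1,\dots,y_k)=\frac1{1+\alpha}\Big(\frac{\alpha+\tau}{\alpha+1}\Big)^{y_k-1}V^{\alpha/\tau}(y_1,\dots,y_{k-1}),\tag{4}$$
with value $1$ when $k=0$.

For $m$, the prefactor in (4) is $\mathbb EQ_{y_k}$. Weighting the initial law by $Q_{y_k}$ changes the odds of a vacancy at each of the sites $1,\dots,y_k-1$ from $\alpha$ to $\alpha/\tau$. This gives (4).

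For $W$, expand the $z_k$-contour to infinity, where the integrand is $O(z_k^{-2})$. The poles crossed are $-1/\alpha$ and $z_i/\tau$ for $i<k$.

The residue at $z_k=z_i/\tau$ is holomorphic in $z_i$ inside $\mathcal O$. Indeed, its new denominators $z_j-z_i$ cancel against the numerator, and $1-z_i$ occurs with exponent $y_k-y_i-1\ge0$. So this residue integrates to zero.

The pole at $-1/\alpha$ gives the prefactor in (4). Its cross factors turn each remaining $(1+\alpha z_i)^{-1}$ into $\tau^{-1}(1+\alpha z_i/\tau)^{-1}$. Since $\binom k2-(k-1)=\binom{k-1}2$, this gives (4). ∎

Write $[k]=1+\tau+\dots+\tau^{k-1}$ and $[k]!=[1]\cdots[k]$.

**Lemma 2** (telescoping). *Let $V:\mathbb Z^k\to\mathbb C$ satisfy (2). Suppose that $V(y,\dots,y,y_{j+1},\dots,y_k)\to0$ as $y\to-\infty$, for every $1\le j\le k$ and all fixed $y_{j+1},\dots,y_k$. Then*
$$V(x,\dots,x)=[k]!\sum_{y_k\le x}\ \sum_{y_{k-1}<y_k}\cdots\sum_{y_1<y_2}\nabla_1\cdots\nabla_kV(\mathbf y).$$

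*Proof.* Let $d_j$ be the value of $V$ when its last $j$ arguments equal $y$ and the others equal $y-1$. By (2), $d_j=pd_{j-1}+qd_{j+1}$ for $0<j<k$. Equivalently, $d_{j+1}-d_j=\tau(d_j-d_{j-1})$. Thus $d_k-d_0=[k](d_1-d_0)$, that is,
$$V(y,\dots,y)-V(y-1,\dots,y-1)=[k]\,(\nabla_kV)(y-1,\dots,y-1,y).$$
Sum over $y\le x$, and apply induction on $k$ to $(\nabla_kV)(\,\cdot\,,y)$. ∎

From now on $\alpha=1$. Then $f_x(z)=G(z)/G(\tau z)$, where
$$G(z)=\frac{e^{tz/(1-z)}}{(1-z)^x\prod_{n\ge0}(1+\tau^nz)}.$$
For $k\ge1$ define the kernels
$$A_k(z,w)=\frac{G(w)}{G(\tau^kz)\,(w-\tau^kz)}.$$

**Proposition 3.** *For $\zeta>0$, $\ \mathbb E\prod_{j=0}^{N_x-1}(1+\zeta\tau^j)=\det(1-\zeta A_1)_{\mathcal O}$.*

*Proof.* The product equals $\prod_{y\le x}(1+\zeta Q_y)$. Lemma 2 applies to $U$ because $|\xi|\geq2$ on $\mathcal O$. So by Lemma 1, the coefficient of $\zeta^k$ in the expectation is $U(x,\dots,x)/[k]!$.

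To symmetrize the integrand we use
$$\sum_{\sigma\in S_k}\prod_{i>j}\frac{z_{\sigma(i)}-\tau z_{\sigma(j)}}{z_{\sigma(i)}-z_{\sigma(j)}}=[k]!.$$
Indeed, the left side is an antisymmetric polynomial of degree $\binom k2$ divided by the Vandermonde determinant, so it is constant. Taking $z_1\ll\dots\ll z_k$ gives $\sum_\sigma\tau^{{\rm inv}(\sigma)}=[k]!$. Therefore
$$\frac{U(x,\dots,x)}{[k]!}=\frac{\tau^{\binom k2}}{k!}\int_{\mathcal O^k}\prod_{i\ne j}\frac{z_i-z_j}{z_i-\tau z_j}\prod_i\frac{f_x(z_i)\,dz_i}{(\tau-1)z_i}=\frac1{k!}\int_{\mathcal O^k}\det\Big[\frac1{\tau z_i-z_j}\Big]\prod_if_x(z_i)\,dz_i,$$
by Cauchy's determinant. The last integrand is $\det[-A_1(z_i,z_j)]$. ∎

## 3. A deformed Laplace transform

Substitute $z=-\tau^u$. Then $z/(1-z)=(\tanh\beta u-1)/2$ and $1-z=2e^{-\beta u}\cosh\beta u$. Hence
$$G(-\tau^u)=\text{const}\cdot\kappa^ug(u),\qquad g(u)=\chi(u)\,\Gamma_\tau(u),\tag{5}$$
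where
$$\chi(u)=\frac{\exp\big(\frac t2(\tanh\beta u-\beta u)-\frac{Tb^2}2u\big)}{(\cosh\beta u)^x},\qquad\kappa=(1-\tau)\,e^{\beta(x+t/2)+Tb^2/2}.$$
Define also
$$Z=e^{-\beta(h-t/2)+Tb^2/2}=\frac{\kappa\,\tau^{N_x}}{1-\tau},\qquad J(w)=\frac{2\beta}{1-\tau^w}.$$

Let $c$ be a continuous, piecewise $C^1$ real function of period $\pi/\beta$ with
$$c(0)>0,\qquad c\big(\tfrac{\pi}{2\beta}\big)=-\tfrac14.\tag{6}$$
Let $\Lambda=\{c(y)+iy:y\in\mathbb R\}$, oriented upward. Let $\Lambda^\circ$ be the single period $|y|\le\pi/(2\beta)$.

**Proposition 4.** *For $\lambda>0$,*
$$\mathbb E\prod_{j\ge0}\frac1{1+(1-\tau)\tau^j\lambda Z}=\det(1-M)_{\Lambda^\circ},\qquad M(u,u')=\int_{\Lambda+1/2}S_\lambda(v-u)\frac{g(u)}{g(v)}J(v-u')\,dv.\tag{7}$$

*Proof.* The map $u\mapsto-\tau^u$ sends $\Lambda^\circ$ onto a Jordan curve $\Sigma$, which we orient positively. It bounds a closed region $\Omega$ that is star-shaped about $0$. By (6), $\Omega$ has $1$ in its interior and avoids $(-\infty,-1]$ and $[\tau^{-1/2},\infty)$. So $G$ is holomorphic on $\Omega\setminus\{1\}$, and $1/G$ is holomorphic on $\tau^{1/2}\Omega$.

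Both sides of (7) are holomorphic for $\operatorname{Re}\lambda>0$. We may therefore assume that $\zeta=\kappa\lambda$ lies in $(0,1)$.

*Step 1: enlarging the contour.* Let $\Delta(z,w)=1/(w-\tau z)$. The kernel
$$(\Delta-A_1)(z,w)=\frac{G(\tau z)-G(w)}{G(\tau z)(w-\tau z)}$$
is holomorphic on $\Omega\times(\Omega\setminus\{1\})$. So in its Fredholm series we may shrink $\Sigma$ to a small circle $\mathcal O$.

Now expand each determinant by linearity in its columns. A term whose $j$th column comes from $\Delta$ is holomorphic in $z_j$ inside $\mathcal O$, and integrates to zero. Thus
$$\det(1+\zeta\Delta-\zeta A_1)_\Sigma=\det(1-\zeta A_1)_{\mathcal O}.\tag{8}$$

*Step 2: factoring.* As an operator on $\Sigma$, $\Delta$ sends a function $\psi$ holomorphic on $\Omega$ to $\psi(\tau\,\cdot)$. In particular $\Delta A_k=A_{k+1}$, and so
$$1+\zeta\Delta-\zeta A_1=(1+\zeta\Delta)(1-R),\qquad R=\sum_{k\ge1}(-1)^{k-1}\zeta^kA_k .$$
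The series converges uniformly on $\Sigma^2$. Likewise $\Delta^n(z,w)=1/(w-\tau^nz)$, which has trace $1/(1-\tau^n)=\sum_{j\ge0}\tau^{jn}$. Hence $\det(1+\zeta\Delta)_\Sigma=\prod_{j\ge0}(1+\zeta\tau^j)$.

Divide (8) by this product. By Proposition 3, the left side of (7) equals $\det(1-R)_\Sigma$.

*Step 3: changing variables.* Put $z=-\tau^u$ and $w=-\tau^{u'}$. This reverses the orientation, and $dw=-2\beta w\,du'$. By (5), after conjugation by $\kappa^ug(u)$, the kernel $R$ becomes
$$\sum_{k\ge1}(-1)^{k-1}\lambda^k\frac{g(u)}{g(u+k)}J(u+k-u').$$
This equals $M(u,u')$. To see this, move the contour in (7) to $\Lambda+n+1/2$. The poles $v=u+1,\dots,u+n$ give the first $n$ terms. The remaining integral is $O(\zeta^n)$, because $1/G(-\tau^v)$ and $J(v-u')$ are holomorphic and bounded on and to the right of $\Lambda+1/2$. ∎

## 4. The limit

From now on $\beta$ is small, and the constants $C,\delta>0$ do not depend on it. Put
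$$\ell(r)=\frac{r\log(1/r)}{1-r},\qquad\omega(\theta)=\ell(\cos^2\theta).$$
The function $\ell$ is continuous on $[0,1]$, with $\ell(0)=0$ and $\ell(1)=1$, and $\omega$ is $C^1$. We choose
$$c(y)=\phi(y)-b\,\omega(\beta y)\qquad\text{for }|y|\le\tfrac{\pi}{2\beta},$$
extended periodically. Then (6) holds, $c$ and $c'$ are bounded uniformly in $\beta$, and $c\to\phi-b$, $c'\to\phi'$ locally uniformly.

Since $\beta^3t\to T$ and $\beta^2x\to Tb$, Taylor's formula gives $\chi(u)\to e^{-T((u+b)^3-b^3)/6}$ locally uniformly. Hence, locally uniformly away from the poles,
$$g(u-b)\longrightarrow e^{Tb^3/6}g_0(u).\tag{9}$$
We also note that $|\sinh(\sigma+iy)|^2=\sinh^2\sigma+\sin^2y$ implies
$$|1-\tau^w|\asymp\beta|w|\qquad\text{for bounded }\operatorname{Re}w\text{ and }|\operatorname{Im}w|\le\tfrac{\pi}{2\beta}.\tag{10}$$

**Lemma 5.** *For $u=c(y)+iy\in\Lambda^\circ$, we have $|g(u)|+|g(u+\frac12)|^{-1}\le Ce^{-\delta y^2}$.*

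*Proof.* Choose $y_0\ge1$ with $\phi(y)=-1/4$ for $|y|\ge y_0$. For $|y|\le y_0$ the claim follows from (9). So let $y_0\le|y|\le\pi/(2\beta)$, and let $\sigma$ be either $c(y)$ or $c(y)+\frac12$. Set
$$r=\frac{|\cosh\beta(\sigma+iy)|^2}{\cosh^2\beta\sigma}=1-\frac{\sin^2\beta y}{\cosh^2\beta\sigma}\in(0,1).$$
Then $\operatorname{Re}\tanh\beta(\sigma+iy)=r^{-1}\tanh\beta\sigma$. This gives the exact identity
$$\log\frac{|\chi(\sigma+iy)|}{\chi(\sigma)}=\frac{1-r}{2r}\,\big(t\tanh\beta\sigma+x\,\ell(r)\big).\tag{11}$$

Since $\sigma$ is bounded, $r-\cos^2\beta y\to0$ uniformly in $y$. By uniform continuity of $\ell$,
$$\beta^2\big(t\tanh\beta\sigma+x\ell(r)\big)=T\big(\sigma+b\,\omega(\beta y)\big)+o(1)=\mp\frac T4+o(1)$$
uniformly in $y$. The sign is minus for $\sigma=c(y)$ and plus for $\sigma=c(y)+\frac12$.

Also $(1-r)/(2r\beta^2)\ge y^2/6$, because $|\sin\beta y|\ge2\beta|y|/\pi$. As $\log\chi(\sigma)=O(1)$, we obtain
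$$|\chi(u)|+|\chi(u+\tfrac12)|^{-1}\le Ce^{-Ty^2/30}.$$

It remains to show that $\log|\Gamma_\tau(\sigma+iy)|=O(|y|)$ for bounded $\sigma$. By (10) and the relation $\Gamma_\tau(w+1)=\frac{1-\tau^w}{1-\tau}\Gamma_\tau(w)$, we may assume $\sigma\ge1$. In that case
$$1\le\Big|\frac{\Gamma_\tau(\sigma)}{\Gamma_\tau(\sigma+iy)}\Big|^2=\prod_{n\ge0}\Big(1+\frac{\sin^2\beta y}{\sinh^2\beta(n+\sigma)}\Big)\le\prod_{n\ge1}\Big(1+\frac{y^2}{n^2}\Big)\le e^{\pi|y|}.\qquad∎$$

**Proposition 6.** *For each $\lambda>0$, $\ \mathbb Ee^{-\lambda Z}\to D(\lambda)$ as $\varepsilon\to0$.*

*Proof.* For $z\ge0$,
$$z-\tfrac12(1-\tau)z^2\le\sum_{j\ge0}\log\big(1+(1-\tau)\tau^jz\big)\le z.$$
So the decreasing functions $\prod_j(1+(1-\tau)\tau^jz)^{-1}$ converge to $e^{-z}$ uniformly on $[0,\infty)$. The left side of (7) is therefore $\mathbb Ee^{-\lambda Z}+o(1)$.

Now let $u,u'\in\Lambda$ and $v\in\Lambda+1/2$. The function $c$ is periodic, uniformly bounded and uniformly Lipschitz. Hence $v-u$ and $v-u'$ have bounded real parts and stay at distance at least $\delta$ from $\mathbb Z+(i\pi/\beta)\mathbb Z$. With (10), this gives
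$$|S_\lambda(v-u)|\le Ce^{-\pi|\operatorname{Im}(v-u)|},\qquad|J(v-u')|\le C.$$
By (5), $|g|$ has period $i\pi/\beta$, so Lemma 5 bounds $1/g$ on all of $\Lambda+1/2$. Consequently
$$|M(u,u')|\le Ce^{-\delta(\operatorname{Im}u)^2}\qquad(u,u'\in\Lambda^\circ).$$
By Hadamard's inequality, the $k$th term of the Fredholm series is at most $C^kk^{k/2}/k!$ in modulus, which is summable.

Parametrize all contours by their imaginary parts. Use (9), the limit $J(w)\to1/w$, and dominated convergence. After shifting the variables by $b$, we find
$$\det(1-M)_{\Lambda^\circ}\to\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{L^k}\int_{(L+1/2)^k}\det\Big[\frac1{v_i-u_j}\Big]\prod_iS_\lambda(v_i-u_i)\frac{g_0(u_i)}{g_0(v_i)}\,dv_i\,du_i.$$
Integrating first in the variables $u_j$ gives the Fredholm series of $D(\lambda)$. ∎

## 5. Inversion

The theorem evaluates $D$ near the negative axis, so we need a growth bound there.

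**Lemma 7.** *$D$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and does not depend on $\phi$. In this domain, $|D(\lambda)|\le e^{C|\lambda|^{1/2}}$ for $|\lambda|\ge1$.*

*Proof.* Parametrize $L$ and $L+1/2$ by their imaginary parts, so that all operators act on $L^2(\mathbb R)$. Factor $K_\lambda=AB_\lambda$, where
$$A(v,u)=\frac1{(v-u)\cosh(\operatorname{Im}u)},\qquad B_\lambda(u,v)=\cosh(\operatorname{Im}u)\,S_\lambda(v-u)\frac{g_0(u)}{g_0(v)}.$$
Let $m=\sup|\operatorname{Re}(v-u)|\in[\frac12,\infty)$. The growth of the sine offsets that of $\lambda^{v-u}$, so
$$|S_\lambda(v-u)|\le C\max(|\lambda|,|\lambda|^{-1})^m$$
uniformly for $|\arg\lambda|<\pi$. By Lemma 5 and (9), $g_0$ and $1/g_0$ have Gaussian decay on $L$ and $L+1/2$ respectively.

Thus $A$ and $B_\lambda$ are Hilbert–Schmidt, $B_\lambda$ is holomorphic in $\lambda$, and $\|B_\lambda\|\le C|\lambda|^m$ for $|\lambda|\ge1$. In particular $D$ is holomorphic. By Proposition 6 it does not depend on $\phi$, so we may take $\phi$ smooth.

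Let $h_0,h_1,\dots$ be the orthonormal Hermite functions. They satisfy $Hh_j=(2j+1)h_j$, where $H=-\partial_y^2+y^2$. Integration by parts shows that $AH^n$ has a kernel bounded by $C_ne^{-|\operatorname{Im}u|/2}/|v-u|$, which is square integrable. Hence $\|Ah_j\|\le C_n'(2j+1)^{-n}$ for every $n$.

Apply Hadamard's inequality in the basis $(h_j)$. Then use $\log(1+z)\le z^\theta/\theta$ with $\theta=1/(2m)\le1$:
$$|D(\lambda)|=|\det(1-B_\lambda A)|\le\prod_j\big(1+\|B_\lambda\|\,\|Ah_j\|\big)\le\exp\Big(\frac{\|B_\lambda\|^\theta}{\theta}\sum_j\|Ah_j\|^\theta\Big)\le e^{C|\lambda|^{1/2}}.\qquad∎$$

**Proof of the theorem.** By Proposition 6, $D$ is the Laplace transform of a measure $\nu$ on $[0,\infty)$ of mass at most $1$. Moreover $\mathbb P(Z\le\rho)\to\nu[0,\rho]$ at every continuity point $\rho$.

Fix $\rho>0$. Let $\mathcal B$ be the upward imaginary axis, with the segment $[-i,i]$ replaced by the right half of the unit circle. For real $z$ we have $\int_{\mathcal B}e^{z\lambda}\lambda^{-2}d\lambda=\max(z,0)$. Fubini's theorem therefore gives
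$$\int_0^\rho\nu[0,z]\,dz=\int_{\mathcal B}e^{\rho\lambda}D(\lambda)\frac{d\lambda}{\lambda^2}.\tag{12}$$

Consider $e^{\rho\lambda}D(\lambda)$ in the two quadrants $\{\operatorname{Re}\lambda\le0,\ \pm\operatorname{Im}\lambda\ge1\}$. On their vertical sides its modulus is at most $1$, since $D$ is the transform of $\nu$. By Lemma 7, it is bounded on their horizontal sides and has modulus at most $e^{C|\lambda|^{1/2}}$ inside. By Phragmén–Lindelöf, it is bounded in both quadrants.

We may therefore replace $\mathcal B$ by $-\mathcal C$ in (12). On $-\mathcal C$ the integrand decays exponentially. Taking the right derivative in $\rho$ gives
$$\nu[0,\rho]=\int_{-\mathcal C}e^{\rho\lambda}D(\lambda)\frac{d\lambda}\lambda=\int_{\mathcal C}e^{-\mu}D(-\mu/\rho)\frac{d\mu}\mu.\tag{13}$$
In the last step we put $\mu=-\rho\lambda$ and deformed $\rho\,\mathcal C$ to $\mathcal C$. Both integrals converge absolutely. In particular, $\nu[0,\rho]$ is continuous at every $\rho>0$.

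Finally, $Tb^2/2=(T/2)^{1/3}X^2$. So the event in the theorem is $\gamma(h-t/2)\ge Tb^2/2-a$, that is,
$$\log Z\le\frac{Tb^2}2-\frac\beta\gamma\Big(\frac{Tb^2}2-a\Big)=a+o(1).$$
Its probability tends to $\nu[0,e^a]$. Formula (13) with $\rho=e^a$ completes the proof. ∎

**Remark.** The formula for the KPZ equation with half-Brownian initial data [CQ, Corollary 8] follows by combining the theorem with the convergence result [CQ, Theorem 7]. That separate result is neither used nor reproved here.

## References

[AAR] G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.

[ACQ] G. Amir, I. Corwin, J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions, *Comm. Pure Appl. Math.* 64 (2011), 466–537.

[BCF] A. Borodin, I. Corwin, P. Ferrari, Free energy fluctuations for directed polymers in random media in 1+1 dimension, arXiv:1204.1024.

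[BCS] A. Borodin, I. Corwin, T. Sasamoto, From duality to determinants for q-TASEP and ASEP, *Ann. Probab.* 42 (2014), 2314–2382.

[BO] A. Borodin, G. Olshanski, The ASEP and determinantal point processes, arXiv:1608.01564.

[CQ] I. Corwin, J. Quastel, Crossover distributions at the edge of the rarefaction fan, *Ann. Probab.* 41 (2013), 1243–1314.

[D] E. Dimitrov, KPZ and Airy limits of Hall–Littlewood random plane partitions, arXiv:1602.00727.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[IS1] T. Imamura, T. Sasamoto, Current moments of 1D ASEP by duality, *J. Stat. Phys.* 142 (2011), 919–930.

[IS2] T. Imamura, T. Sasamoto, Replica approach to the KPZ equation with half Brownian motion initial condition, arXiv:1105.4659.

[S] G. M. Schütz, Duality relations for asymmetric exclusion processes, *J. Stat. Phys.* 86 (1997), 1265–1287.

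[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[SS] T. Sasamoto, H. Spohn, The crossover regime for the weakly asymmetric simple exclusion process, *J. Stat. Phys.* 140 (2010), 209–231.

[TW1] C. Tracy, H. Widom, Integral formulas for the asymmetric simple exclusion process, *Comm. Math. Phys.* 279 (2008), 815–844.

[TW2] C. Tracy, H. Widom, Asymptotics in ASEP with step initial condition, *Comm. Math. Phys.* 290 (2009), 129–154.

[TW3] C. Tracy, H. Widom, On ASEP with step Bernoulli initial condition, *J. Stat. Phys.* 137 (2009), 825–838.
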